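# Simulation of two spin-$s$ singlet correlations to order $k$ with $O(\log k)$ bits for all $s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahanj, Joag and Ghosh [arXiv:0706.2287] reproduced the marginals and the correlation $\langle\alpha\beta\rangle$ of spin measurements on the spin-$s$ singlet with $\lceil\log_2(s+1)\rceil$ classical bits. In this paper we reproduce exactly the marginals and all joint moments of order at most $k$, with $O(\log k)$ bits in the worst case. This bound does not depend on $s$. For $2\le k\le 4s$ it is optimal up to a constant factor, even if two-way communication is allowed.

## 1. Introduction

Shared randomness alone cannot reproduce all the statistics of measurements on an entangled pair [1]. It can do so if the two parties also exchange classical bits, and the number of bits needed is a measure of nonlocality. This number may be counted in the worst case or on average.

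The question goes back to Maudlin [2], Brassard, Cleve and Tapp [3], and Steiner [4]. Toner and Bacon [5] showed that one bit suffices for the spin-$1/2$ singlet. Regev and Toner [6] reproduced the correlator of two-outcome measurements in any dimension with two bits. For complete outcome distributions, de Gois, Santos and Vieira [7] proved that 357 bits suffice for two qutrits and that no bounded number suffices from dimension four on. Finite expected communication is possible in every dimension [8].

Ahanj, Joag and Ghosh [9, 10] considered spin measurements on the spin-$s$ singlet. Their protocol [10] gives uniform outputs $\alpha,\beta$ and the correct $\langle\alpha\beta\rangle$ with $\lceil\log_2(s+1)\rceil$ bits, and they conjectured that $\log_2(2s+1)$ bits are necessary for spin measurements. A preprint of Ahanj and Joag [11] proposes a one-bit protocol for the means and $\langle\alpha\beta\rangle$ alone. Higher moments are not treated in these works. For example, at $s=1$ the protocol of [10] gives $\langle\alpha^2\beta^2\rangle=2/3$, while the quantum value for directions at angle $\theta$ is $(1+\cos^2\theta)/3$.

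We say that a protocol **simulates the singlet to order $k$** if, for all directions,

- each output is uniform on $\{-s,\dots,s\}$, and
- $\langle\alpha^i\beta^j\rangle$ has exactly its quantum value whenever $i+j\le k$.

The task of [10] is $k=2$. Order $4s$ determines the entire joint distribution.

**Theorem.** *There are absolute constants $c,C>0$ such that the following hold for every spin $s$ and every $k\ge2$.*

1. *The singlet can be simulated to order $k$ with shared randomness and one message of at most $C\log_2k$ bits from Alice to Bob.*
2. *If $k\le4s$, every protocol for order $k$, with any number of rounds, uses at least $\frac15\log_2k-C$ bits in the worst case. It also uses at least $c\log_2k-C$ bits on average for some pair of directions.*
3. *For $k=2,3$ the worst-case cost is exactly one bit.*

Parts 1 and 2 are the main result. Part 3 is an elementary consequence of [5].

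Section 2 describes the correlations and collects three mathematical tools. Section 3 treats two special cases. Section 4 gives the general scheme, Section 5 proves its optimality, and Section 6 concludes.

## 2. Singlet state correlation

Put $d=2s+1$ and $\sigma=d/2$. Alice and Bob measure $a\cdot\mathbf J$ and $b\cdot\mathbf J$, where $a,b$ are unit vectors at angle $\theta$. We reverse the sign of Bob's outcome throughout. Then

$$\Pr(\alpha=m,\beta=m')=\frac1d P_{m'm}(\theta),\qquad P_{m'm}(\theta)=|\langle m'|e^{-i\theta J_y}|m\rangle|^2 .$$

Write $Q_{ab}(p)$ for the quantum expectation of $p(\alpha,\beta)$, so that

$$Q_{ab}(x^iy^j)=\frac1d\operatorname{Tr}[(a\cdot\mathbf J)^i(b\cdot\mathbf J)^j].$$

Below, $p$ is a real polynomial of total degree at most $k$. The letters $c,C$ denote positive absolute constants which may change from line to line.

We will need the tail bound

$$\sum_{m'}P_{m'm}(\theta)\,e^{2t(m'-m)}\le e^{2s\theta|\sinh t|}.\tag{1}$$

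Indeed, the left side is $\|e^{tJ_z}e^{-i\theta J_y}e^{-tJ_z}|m\rangle\|^2$. The operator here equals $\exp(-i\theta J_y\cosh t-\theta J_x\sinh t)$, and the Hermitian part of its exponent has norm $s\theta|\sinh t|$.

Let $\lambda$ be uniform on the unit sphere, and let $[t]$ be the point of $s+\mathbb Z$ nearest to $t$. Since $a\cdot\lambda$ is uniform on $[-1,1]$, the variable $[\sigma a\cdot\lambda]$ is uniform on $\{-s,\dots,s\}$. A classical spin of length $\sigma$ has moments

$$K_{ab}(p)=\mathbb E\,p(\sigma a\cdot\lambda,\sigma b\cdot\lambda).$$

Both $Q_{ab}(p)$ and $K_{ab}(p)$ are polynomials of degree at most $k$ in $a$.

For $0<\theta<\pi$ introduce the *$\theta$-coordinates*

$$X=\frac x\sigma,\qquad Y=\frac{y-x\cos\theta}{\sigma\sin\theta}.$$

In these coordinates the points $(\sigma a\cdot\lambda,\sigma b\cdot\lambda)$ fill the unit disc. Changing $x$ or $y$ by $h$ moves $(X,Y)$ by at most $|h|/(\sigma\sin\theta)$. Let $\|p\|_\theta$ be the maximum of $|p|$ on the disc.

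Kellogg's inequality [12] states that $|\nabla p|\le k^2\|p\|_\theta$ on the disc. Hence derivatives of order $n$ along unit directions are bounded there by $k^{2n}\|p\|_\theta$. By Taylor's formula, within distance $t$ of the disc,

$$|p|\le e^{k^2t}\|p\|_\theta,\qquad|\nabla p|\le k^2e^{k^2t}\|p\|_\theta.\tag{2}$$

**Lemma 1.** *If $\sigma\sin\theta\ge Ck^4$, then*

$$|Q_{ab}(p)-K_{ab}(p)|\le \frac{Ck^4}{\sigma\sin\theta}\,\|p\|_\theta .$$

*Proof.* Take complex $\xi_1,\xi_2$ of modulus at most $2k^2$, and write $\xi_1X+\xi_2Y=tx+t'y$. Then $|t|,|t'|\le4k^2/(\sigma\sin\theta)$, which is small.

The Baker–Campbell–Hausdorff series gives $e^{ta\cdot\mathbf J}e^{t'b\cdot\mathbf J}=e^{\Omega\cdot\mathbf J}$, where $\Omega\in\mathbb C^3$ is analytic in $(t,t')$ and independent of the representation. Every term beyond first order contains the commutator of the two exponents. Therefore $|\Omega-ta-t'b|\le C|tt'|\sin\theta$.

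With $\omega^2=\Omega\cdot\Omega$, Kirillov's character formula for $SU(2)$ reads

$$\frac1d\operatorname{Tr}e^{\Omega\cdot\mathbf J}=\frac{\sinh\sigma\omega}{d\sinh(\omega/2)}=\frac{\omega/2}{\sinh(\omega/2)}\,\mathbb E\,e^{\sigma\Omega\cdot\lambda}.$$

Let $(X_\lambda,Y_\lambda)$ be the coordinates of $(\sigma a\cdot\lambda,\sigma b\cdot\lambda)$. We obtain

$$Q_{ab}(e^{\xi_1X+\xi_2Y})=\mathbb E\big[e^{\xi_1X_\lambda+\xi_2Y_\lambda}(1+\rho_\lambda(\xi))\big],$$

where $\rho_\lambda$ is analytic and $|\rho_\lambda|\le\rho^*=Ck^4/(\sigma\sin\theta)$. Its Taylor coefficients satisfy $|\rho_{\lambda,ij}|\le\rho^*(2k^2)^{-i-j}$. Applying $p(\partial_\xi)$ at $\xi=0$ gives

$$Q_{ab}(p)-K_{ab}(p)=\mathbb E\sum_{i,j}\rho_{\lambda,ij}\,(\partial_X^i\partial_Y^jp)(X_\lambda,Y_\lambda).$$

By the derivative bounds, this is at most $4\rho^*\|p\|_\theta$ in modulus. ∎

An *estimate* of a number will mean a random variable, computed by Bob, whose mean is exactly that number. In the next two lemmas Alice does not know which function Bob wants to estimate.

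**Lemma 2.** *Let $V$ be an $N$-dimensional space of bounded real functions, known to both parties, and let Alice hold a point $u$ of their domain. One bit gives Bob estimates $W(F)$ of $F(u)$ for all $F\in V$. They are linear in $F$ and satisfy $|W(F)|\le N\sup|F|$.*

*Proof.* By Auerbach's lemma, $V$ has a basis $f_1,\dots,f_N$ with $\sup|f_n|=1$ whose coefficient functionals satisfy $|c_n(F)|\le\sup|F|$. For a shared uniform index $n$, Alice sends a random sign with mean $f_n(u)$. Bob multiplies it by $Nc_n(F)$. ∎

**Lemma 3.** *Let Alice hold $\mathbf u\in\mathbb R^3$ with $|\mathbf u|\le1$. Four bits give Bob, for every unit vector $e$ and every $h\in C^2[-2,2]$, an estimate $W$ of $h(e\cdot\mathbf u)$ with*

$$|W-h(0)|\le C\max(|h'|+|h''|).$$

*If $h$ is convex and nonnegative, then $W\ge0$.*

*Proof.* Alice sends three signs whose means are the components of $\mathbf u$. They give an estimate $\hat t\in[-2,2]$ of $t=e\cdot\mathbf u$. For a shared point $\mathbf r$, uniform in the ball of radius 3, she also sends the indicator $\chi$ of $|\mathbf r-\mathbf u|\le2$.

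Let $t_0$ minimize $h$ on $[-2,2]$, and write $h(t)=h(t_0)+h'(t_0)(t-t_0)+g(t)$. Bob estimates the first two terms by substituting $\hat t$. The result is at least $h(t_0)$.

Define $\psi(\tau)=0$ for $\tau<t_0$, and otherwise

$$\psi(\tau)=\frac14h''(\tau)+\frac18\int_{t_0}^\tau e^{(\tau-\tau')/2}h''(\tau')\,d\tau'.$$

Slice the ball of radius 2 about $\mathbf u$ perpendicularly to $e$. This shows that the mean of $36\chi\,\psi(e\cdot\mathbf r-2)$ is zero for $t<t_0$, and for $t\ge t_0$ equals

$$\int_{t_0}^t\big(4(t-\tau)-(t-\tau)^2\big)\psi(\tau)\,d\tau .$$

This expression and its derivative vanish at $t_0$. Its second derivative is $4\psi(t)-2\int_{t_0}^t\psi=h''(t)$. So it equals $g(t)$.

The reflected construction, with $-e$, estimates $g(t)1_{t<t_0}$. Both estimates are bounded by $C\max|h''|$, and both are nonnegative if $h''\ge0$. Let $W$ be the sum of the three estimates. ∎

## 3. Examples

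**Example 1: orders $k\le3$.**

One bit produces fair signs $A,B$ with $\langle AB\rangle=a\cdot b$ [5]. Let $m$ be shared and uniform on $\{-s,\dots,s\}$, and output $\alpha=|m|A$ and $\beta=|m|B$. The outputs are uniform, and $\langle\alpha\beta\rangle=\frac13s(s+1)\,a\cdot b$. Moments of odd total order vanish by symmetry, as they do for the singlet.

Without communication the outputs $\alpha_a,\beta_b$ are defined on one probability space, and order 2 forces

$$\Pr(\alpha_a\ne\beta_b)\le\langle(\alpha_a-\beta_b)^2\rangle\le\sigma^2\theta^2.$$

Go from $a$ to $-a$ in an odd number $N$ of equal steps, alternating between the parties. Then $\Pr(\alpha_a\ne\beta_{-a})\le\pi^2\sigma^2/N$, which tends to zero. This contradicts $\langle(\alpha_a-\beta_{-a})^2\rangle>0$, and part 3 follows.

**Example 2: nearby directions, all orders.**

Let $R$ exceed a sufficiently large absolute constant, and put

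$$\eta=R^{-5},\qquad L_0=R/\sigma,\qquad r=\eta L_0 .$$

Fix an orthonormal frame $(e_1,e_2,z)$ at every unit vector $z$. As in [7], a main difficulty is to respect the zeros of the quantum probabilities.

**Lemma 4.** *Suppose both parties know $z$, where $\angle(a,z)\le r$ and $\angle(b,z)\le\min(L_0,2)$. Alice can send twelve bits, depending only on randomness and on the coordinates of $a$ in the frame at $z$, with the following property. For any $m$, Bob can output $\beta$ with $\Pr(\beta=m')=P_{m'm}(\theta)$. Conditionally on any message and shared randomness, $\mathbb E\,e^{|\beta-m|/R}\le C$.*

*Proof.* Alice sends three independent messages of Lemma 3 for the point

$$\mathbf u=\Big(\frac{a\cdot e_1}{2r},\ \frac{a\cdot e_2}{2r},\ \frac{1-a\cdot z}{2r^2}\Big).$$

Put $v=\sigma^2(1-a\cdot b)$ and $v_0=\sigma^2(1-z\cdot b)\le R^2/2$. Then $v=v_0+\gamma\,e\cdot\mathbf u$, where Bob knows the unit vector $e$ and the number $\gamma$. Moreover

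$$0\le\gamma\le2\sigma^2r(L_0+r)\le4R^{-3}.$$

*The zeros.* Regard $P_{m'm}$ as a function $P_{m'}(v)$. With $n=|m-m'|$ and $n'=|m+m'|$, Wigner's formula gives the polynomial of degree $2s$

$$P_{m'}(v)=\text{const}\cdot v^n(2\sigma^2-v)^{n'}\prod_i(v-v_i)^2 .$$

Here $v_i=\sigma^2(1-\cos\theta_i)$, and the $\cos\theta_i$ are the zeros of a Jacobi polynomial with parameters $n,n'$. By [13, (4.24.2)], the function $f=\sqrt{\sin\theta}\,\langle m'|e^{-i\theta J_y}|m\rangle$ satisfies

$$f''+\Big(\sigma^2+\frac{1/4-n^2}{4\sin^2(\theta/2)}+\frac{1/4-n'^2}{4\cos^2(\theta/2)}\Big)f=0 .$$

The coefficient is at most $C\sigma^2$ on $[1/\sigma,2.5]$, and on all of $(0,2.5]$ if $n\ge1$. If $n=0$, there is no zero in $(0,1/\sigma)$, because the matrix element starts at 1 and has derivative at most $s$ in modulus.

Call a zero *low* if $\theta_i\le2.5$. By Sturm comparison, the low zeros are $c/\sigma$-separated from one another and from 0. Listed in increasing order, they therefore satisfy $v_i\ge ci^2$ and $v_{i+1}-v_i\ge c$.

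*Factorization.* Write $P_{m'}=h_1h_2h_3$, where $h_1=v^n$ and $h_2=(v-v_*)^2$ for the low zero $v_*$ nearest to $v_0$. If there is no low zero, take $h_2=1$.

All roots of $h_3$ lie at distance at least $c$ from $v_0$, and their reciprocal distances sum to at most $CR$. To see this, note that at most $CR$ low zeros lie below $2v_0+1$. The other low zeros contribute at most $\sum C/i^2$. The remaining roots number at most $2s$ and lie at distance at least $c\sigma^2$.

Put $\kappa=c_1/R$ with $c_1$ a small constant. On $|v-v_0|\le\kappa$, the function $h_3$ varies by at most a factor 2, and

$$|h_3'|\le CR\,h_3(v_0),\qquad|h_3''|\le CR^2h_3(v_0).$$

Choose $\bar v\in\{v_0+\kappa/2,\ v_0+\kappa\}$ at distance at least $\kappa/4$ from $v_*$. Then $h_l(v_0)\le Ch_l(\bar v)$ for $l=1,2,3$.

*The estimates.* From the three messages Bob gets independent estimates $W_l\ge0$ of $h_l(v)$ with

$$|W_l-h_l(v_0)|\le CR^{-2}h_l(\bar v).\tag{3}$$

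- For $h_3$, apply Lemma 3. Nonnegativity follows from (3).
- For $h_2$, apply its convex case and use $|\bar v-v_*|\ge\kappa/4$.
- For $h_1$ with $n\ge2$, apply the convex case to $|v_0+\gamma t|^n$. The binomial expansion of $\bar v^n\ge(v_0+2\gamma+\kappa/4)^n$ bounds its first two derivatives by $C(\gamma/\kappa)\bar v^n$.
- For $n=1$, write $v=\frac12\sigma^2|a-b|^2$ as a sum of three squares of affine functions of $\mathbf u$, and apply the convex case to each. The total deviation is at most $C\sigma^2rL_0=CR^{-3}$, while $\bar v\ge\kappa/2$.

The case $n=0$ needs no estimate. Thus $W_{m'}=W_1W_2W_3$ is a nonnegative estimate of $P_{m'}(v)$, with

$$|W_{m'}-P_{m'}(v_0)|\le CR^{-2}\big(P_{m'}(v_0+\kappa/2)+P_{m'}(v_0+\kappa)\big).\tag{4}$$

*Normalization.* The three values of $v$ in (4) correspond to angles at most $CR/\sigma$. At each of them, $\sum_{m'}P_{m'}=1$, and (1) gives $\sum_{m'}P_{m'}e^{|m'-m|/R}\le C$.

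In particular some $m_0$ has $P_{m_0}(v_0)\ge c/R$, while the deviations in (4) sum to at most $CR^{-2}$. Bob replaces $W_{m_0}$ by $1-\sum_{m'\ne m_0}W_{m'}$. This is still an estimate of $P_{m_0}(v)$, and it lies in $[0,2P_{m_0}(v_0)]$. He samples $\beta$ from the resulting probability vector. The exponential moment bound follows from (4). ∎

## 4. General simulation scheme

We use Example 2 when the directions are close and a rounded classical spin otherwise. The second choice leaves a small error in the moments, which Bob cancels exactly by a signed change of his output probabilities.

The angle between the directions can lie at about $\log s$ different scales. The parties attend to only one, chosen at random. This works because the error decreases at larger scales faster than the probability of choosing them.

Set $R=C_0k^{64}$, where the absolute constant $C_0$ is chosen last. Keep $\eta$ and $L_0$ as in Example 2.

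Alice first identifies $a$ to within angle $0.1$, using a constant number of bits. If necessary, Bob replaces $b$ by $-b$ and negates his final output. This is a symmetry of the quantum distribution, so we may assume $\theta\le1.7$.

### Step 1: cells

Let $L_i=2^iL_0$ for $0\le i\le I$, where $I\ge0$ is least with $L_I\ge2$. For each $i$ fix a maximal $\eta L_i$-separated subset of the sphere, and let $z_i(a)$ be its point nearest to $a$. Thus $\angle(a,z_i(a))\le\eta L_i$.

A *cell* of level 0 is a set of directions with the same $z_0$. A cell of level $i\ge1$ is a set with the same pair $(z_{i-1},z_i)$. In both cases its *centre* is $z_i$. The cell is *active* for $b$ if

$$\angle(z_i,b)\le\min(L_i,2)\qquad\text{and, when }i\ge1,\qquad\angle(z_{i-1},b)>L_{i-1}.$$

Alice's centres are always within angle 2 of $b$. The condition $\angle(z_i(a),b)\le L_i$ holds at $i=I$, and it implies the same condition at $i+1$. Hence exactly one of her cells is active. Denote its level by $j$; then $\theta\le2L_j$.

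For an active cell of level $i\ge1$, the angle $\varphi$ between its centre and $b$ satisfies $cL_i\le\sin\varphi\le L_i$.

Colour the cells of level $i$ so that distinct cells with centres within $L_i/\eta$ have different colours. By a packing bound and greedy colouring, $O(\eta^{-4})$ colours suffice. A colour therefore costs $O(\log k)$ bits. Also give every cell an independent shared random sign.

Given the colour of Alice's level-$i$ cell, Bob finds at most one active cell of that level and colour. We call it the *candidate*. At level $j$ it is Alice's cell. At a level $i\ne j$, a candidate is not her cell, so $L_i/\eta\le\theta+2L_i$. Consequently

$$\text{a candidate at level }i\ne j\text{ can exist only if }L_i\le3\eta L_j.\tag{5}$$

### Step 2: a basic protocol

The parties share $\lambda$ and a *mode* $i\in\{0,\dots,I\}$. Mode $i\ge1$ has probability $w_i=2^{-i/2}/3$, and mode 0 has the remaining probability.

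Alice outputs $\alpha=[\sigma z_0(a)\cdot\lambda]$, so $|\alpha-\sigma a\cdot\lambda|\le1$. She sends the colour and sign of her level-0 cell, and the twelve bits of Lemma 4 with $z=z_0(a)$. If $i\ge1$, she also sends the colour of her level-$i$ cell.

Bob uses the first of the following rules that applies.

**(a)** If there is a level-0 candidate whose sign agrees with the received sign, he applies Lemma 4 with its centre $\tilde z$ and with $m=[\sigma\tilde z\cdot\lambda]$.

**(b)** If $i\ge1$ and there is a level-$i$ candidate, he rotates $b$ about its centre through a uniformly random angle. Calling the result $b'$, he outputs $[\sigma b'\cdot\lambda]$.

**(c)** He outputs $[\sigma b\cdot\lambda]$.

Both outputs are uniform. Only rule (a) needs comment. Even when the candidate is wrong, the twelve bits are a valid message for some direction near $\tilde z$. The value $m$ is uniform and independent of them, and the matrix $P_{m'm}$ is doubly stochastic.

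If $j=0$, rule (a) always applies with the right cell, and the joint distribution is exactly the quantum one. For $j\ge1$ define the error

$$\varepsilon(p)=\mathbb E\,p(\alpha,\beta)-Q_{ab}(p).$$

Since the marginals are right, $\varepsilon$ vanishes on polynomials of the form $f(x)+g(y)$.

### Step 3: estimating the error

**Lemma 5.** *Suppose both parties know that Alice's active cell is $U$, of level $j\ge1$ and centre $z$. Put $\varphi=\angle(z,b)$. With $O(\log k)$ bits, Bob obtains a random linear functional $\hat\varepsilon$ with mean $\varepsilon$ and*

$$|\hat\varepsilon(p)|\le Ck^8R^{-1/4}w_j\|p\|_\varphi.\tag{6}$$

*Proof.* By (5), modes above $j$ behave like mode 0. So $\varepsilon=\sum_{i=0}^jw_i'\varepsilon_i$, where $\varepsilon_i$ is the error in mode $i$. The weights $w_i'\le2^{-i/2}$ are known once $j$ is known.

To estimate $\varepsilon_i$, the parties run mode $i$ with fresh randomness, without announcing outputs. Let $b^*=b'$ if $i=j$ and rule (b) applies, and let $b^*=b$ otherwise. Write $\mathbb E_\beta$ for the average over Bob's final sampling in rule (a). For $a'\in U$ and $|\zeta|\le1$, define

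$$\begin{aligned}F_p(a',\zeta)={}&\big\{\mathbb E_\beta\,p(\sigma a'\cdot\lambda+\zeta,\beta)-p(\sigma a'\cdot\lambda,\sigma b^*\cdot\lambda)\big\}\\&+\big\{K_{a'b^*}(p)-K_{a'b}(p)\big\}+\big\{K_{a'b}(p)-Q_{a'b}(p)\big\}.\end{aligned}$$

Bob knows this function, which is a polynomial of degree at most $k$ in four variables. Since $b^*$ is independent of $\lambda$, the mean of $F_p(a,\alpha-\sigma a\cdot\lambda)$ is $\varepsilon_i(p)$.

Put $\mu_i=\min(R^{-1},2^{i-j})$. We claim that throughout $U\times[-1,1]$,

$$|F_p|\le Ck^4\mu_i\|p\|_\varphi.\tag{7}$$

Work in $\varphi$-coordinates, and note that $1/(\sigma L_j)=2^{-j}/R\le\mu_i$. Both $b$ and $b^*$ make angle $\varphi$ with $z$. Hence, for every $\lambda$, the points $(\sigma a'\cdot\lambda,\sigma b\cdot\lambda)$ and $(\sigma a'\cdot\lambda,\sigma b^*\cdot\lambda)$ lie within $C\eta$ of the unit disc.

*Third bracket.* By (2), $\|p\|_{\angle(a',b)}\le2\|p\|_\varphi$. Lemma 1 now gives the bound in (7).

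*Second bracket.* It vanishes unless $i=j$. In that case, undoing the rotation about $z$ returns $b^*$ to $b$ and moves $a'$ by at most $2\eta L_j$. By (2), the bracket is at most $Ck^2\eta\|p\|_\varphi$ in modulus, and $\eta\le\mu_j$.

*First bracket.* We bound $|\beta-\sigma b^*\cdot\lambda|$ in each case.

- Under rule (c), or rule (b) with $i=j$, it is at most $1/2$.
- Under rule (b) with $i<j$, it is at most $1/2+2\sigma L_i$. Here $L_i/L_j\le\mu_i$ by (5).
- Under rule (a), it is at most $2\sigma L_0Z$, where $Z=1+|\beta-m|/R$ satisfies $\mathbb E_\beta e^Z\le C$. Here $L_0/L_j\le\mu_i$ by (5).

Set $Z=1$ in the first two cases. Then the two arguments of $p$ are always within $C\mu_iZ$ of each other in $\varphi$-coordinates. By (2), the bracket has modulus at most

$$Ck^2\mu_i\,\mathbb E_\beta\big[Ze^{Ck^2(\eta+\mu_iZ)}\big]\|p\|_\varphi\le Ck^2\mu_i\|p\|_\varphi,$$

because $Ck^2/R\le1/2$. This proves (7).

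Lemma 2, with $N\le(k+1)^4$, now gives an estimate of $\varepsilon_i(p)$ that is linear in $p$ and bounded by $Ck^8\mu_i\|p\|_\varphi$. The parties choose a single shared $i$ with probability proportional to $w_i'\mu_i$. Bob multiplies the estimate by $w_i'$ and divides it by that probability. The result has mean $\varepsilon$, and (6) follows from

$$\sum_{i\le j}w_i'\mu_i\le\sum_{i\le j}2^{-i/2}R^{-1/4}2^{3(i-j)/4}\le CR^{-1/4}w_j.\qquad∎$$

### Step 4: corrections that preserve the marginals

Consider an active cell of level $i\ge1$, with angle $\varphi$. Put $\delta=c_2/k^2$ for a small constant $c_2$. Divide $s+\mathbb Z$ into *blocks* of $\Delta=\lceil\delta\sigma L_i\rceil$ consecutive points. The blocks depend only on $i$, and $\Delta\le2\delta\sigma L_i$.

The operator $D=\sigma^2\sin^2\varphi\,\partial_x\partial_y$ is a product of two derivatives along unit directions in $\varphi$-coordinates. Integrate $Dp$ along these directions in turn, each time starting from the perpendicular diameter of the disc. This defines a polynomial $\Pi p$ of degree at most $k$, linear in $p$, with

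$$\|\Pi p\|_\varphi\le\|Dp\|_\varphi,\qquad D\Pi p=Dp.$$

In particular $p-\Pi p$ has the form $f(x)+g(y)$.

For a matrix $G$ indexed by $(s+\mathbb Z)^2$, write $G(p)=\sum G(m,m')p(m,m')$.

**Lemma 6.** *Let $\ell$ be a linear functional with $|\ell(p)|\le B\|p\|_\varphi$. There is a real matrix $G$ such that $G(p)=\ell(\Pi p)$ for all $p$, and:*

- *all its row and column sums vanish;*
- *$G(m,m')$ depends on $m$ only through its block;*
- *it is supported in the disc of radius $1-1/(8k^2)$ in $\varphi$-coordinates;*
- *$|G(m,m')|\le Ck^8B/(\sigma^2\sin\varphi)$.*

*Proof.* A *square* $S$ is the product of two consecutive blocks with two consecutive blocks. Let $G_S$ equal $\Delta^{-2}$ on its two diagonal quarters, $-\Delta^{-2}$ on the other two, and zero elsewhere. We use only squares lying in the stated disc. Any linear combination of these $G_S$ has the first three properties.

The number $G_S(p)$ is an averaged mixed second difference. It therefore equals $\Delta^2/(\sigma\sin\varphi)^2$ times a weighted average of $Dp$ over the convex hull of $S$. That hull has diameter at most $C\delta$ in $\varphi$-coordinates.

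By Kellogg's inequality, $Dp$ has constant sign and modulus at least $\frac12\|Dp\|_\varphi$ on some disc of radius $1/(4k^2)$ inside the unit disc. The concentric disc of half that radius lies inside the stated disc. If $c_2$ is small, comparison of areas shows that it contains at least $ck^{-4}\sigma^2\sin\varphi/\Delta^2$ squares. Thus

$$\sum_S|G_S(p)|\ge\frac{c\,\|Dp\|_\varphi}{k^4\sin\varphi},\qquad\text{and so}\qquad|\ell(\Pi p)|\le CBk^4\sin\varphi\sum_S|G_S(p)|.$$

By the Hahn–Banach theorem, $\ell(\Pi p)=\sum_Sc_SG_S(p)$ for some coefficients with $|c_S|\le CBk^4\sin\varphi$. For definiteness, take the admissible coefficient vector of least Euclidean norm, and put $G=\sum_Sc_SG_S$. Each point lies in at most four squares, and $\Delta\ge\delta\sigma\sin\varphi$. This gives the last property. ∎

### Step 5: the full protocol

The parties run the basic protocol. In mode $i\ge1$, Alice sends three further items:

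- the sign of her level-$i$ cell;
- the index modulo 3 of the block containing $\alpha$;
- the message of Lemma 5, prepared with independent randomness as though her level-$i$ cell were active.

The total length is $O(\log k)$, uniformly in $s$.

Bob changes only rule (b). He treats the candidate, with centre $z$ and angle $\varphi$, as Alice's cell and computes $\hat\varepsilon$. If the bound (6) with $j=i$ fails, he sets $\hat\varepsilon=0$. He then obtains $G$ from Lemma 6 with $\ell=\hat\varepsilon$.

Among the block of $[\sigma z\cdot\lambda]$ and its two neighbours, he selects the one with the received index. Let $\hat m$ be a point of it. Let $\tau$ be the product of the received level-$i$ sign and the candidate's sign. Put $q=1/2$ if there is a level-0 candidate, and $q=1$ otherwise.

Let $\nu$ be the distribution of $[\sigma b'\cdot\lambda]$ given $\lambda$. Bob outputs $m'$ with probability

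$$\nu(m')-\frac{\tau\,d}{q\,w_i}\,G(\hat m,m').\tag{8}$$

*These are probabilities.* They sum to one because the rows of $G$ sum to zero.

Suppose $G(\hat m,m')\ne0$. We have $|\hat m-\sigma z\cdot\lambda|\le2\Delta$. For small $c_2$, the support property therefore puts the whole segment $\{\sigma z\cdot\lambda\}\times[m'-\frac12,m'+\frac12]$ inside the unit disc in $\varphi$-coordinates. Given $\lambda$, the variable $\sigma b'\cdot\lambda$ has an arcsine density on the corresponding chord, and this density is at least $1/(\pi\sigma\sin\varphi)$. So

$$\nu(m')\ge\frac1{\pi\sigma\sin\varphi}.$$

By (6) and Lemma 6, the second term of (8) has modulus at most $Ck^{16}R^{-1/4}/(\sigma\sin\varphi)$. This is smaller once $C_0$ is large.

*The moments are exact.* Fix $a,b$. If $j=0$, rule (b) is never used, and the protocol is already exact. Suppose $j\ge1$.

In a mode $i\ne j$, any candidate differs from Alice's cell. Then $\tau$ is a fair sign independent of everything else in (8). The correction averages to zero.

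In mode $j$, the candidate is right and $\tau=1$. The decoded block is also right, because $|\alpha-[\sigma z\cdot\lambda]|\le\frac32+\sigma\eta L_j\le\Delta$. Any level-0 candidate is wrong, so rule (b) is reached with probability exactly $q$. This event is independent of $\lambda$ and $\hat\varepsilon$. Finally, $\alpha$ is uniform and independent of $G$.

The joint distribution therefore changes by

$$-\,w_j\,q\cdot\frac1d\cdot\frac d{q\,w_j}\,\mathbb E\,G=-\mathbb E\,G .$$

Both marginals remain uniform. The expectation of $p$ changes by

$$-\mathbb E\,\hat\varepsilon(\Pi p)=-\varepsilon(\Pi p)=-\varepsilon(p),$$

which cancels the error. This proves part 1. ∎

## 5. Optimality of the scheme

The proof of part 2 combines the usual rectangle argument of communication complexity with a Fourier restriction estimate. We use the following theorem of Du and Zhang [14], proved there for the paraboloid; see [15, §4] for the form with general surfaces.

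> Let $\Sigma\subset\mathbb R^3$ be a compact smooth surface with strictly positive second fundamental form, and let $Eg(u)=\int_\Sigma e^{iu\cdot\xi}g(\xi)\,d\xi$. Suppose $0\le H\le1$ and the integral of $H$ over every ball of radius $\rho\ge1$ is at most $C\rho^2$. Then for every $\epsilon>0$ and $T\ge1$,
> $$\int_{|u|\le T}|Eg|^2H\le C_\epsilon T^{2/3+\epsilon}\|g\|_2^2 .$$

The same bound holds with $H\,du$ replaced by a measure that gives mass at most $C\rho^2$ to such balls. Indeed, $Eg$ has Fourier support in a fixed compact set. So $|Eg|^2\le C|Eg|^2*|\phi|$ for a fixed Schwartz function $\phi$, and the convolution can be moved onto the measure.

Consider a protocol of order $k\le4s$. We may assume that $k$ is large. Put $T=c_3k^{1/3}$ with $c_3$ a small constant. For $\mathbf x,\mathbf y\in[0,T]^2$, give the parties the northern unit vectors whose first two coordinates are $\mathbf x/\sigma$ and $\mathbf y/\sigma$. Then

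$$\sigma\theta=|\mathbf x-\mathbf y|+O(T^3/\sigma^2).$$

**What the moments determine.** By (1), for every even $n\le k$, both the singlet and the protocol satisfy

$$\mathbb E|\alpha-\beta|^n\le n!\,4^{-n}e^{CT}.\tag{9}$$

Taking $n$ close to $T$ shows that $\Pr(|\alpha-\beta|>C_1T)\le e^{-cT}$ for a constant $C_1$.

Let $F$ be bounded by 1 on $[-1,1]$, with Lipschitz constant $O(T)$. Jackson's theorem approximates it within $O(T/k)$ by a polynomial of degree at most $k/2$. Let $n$ be the largest even integer not exceeding $k/2$. For $|t|\le2$, (9) shows that the Taylor polynomial of degree $n-1$ approximates $e^{it(\alpha-\beta)}$ with mean error at most $2^{-n}e^{CT}$. Hence

$$\mathbb E\big[F(\alpha/\sigma)e^{it(\alpha-\beta)}\big]\ \text{ is within }O(T/k)\text{ of its quantum value.}\tag{10}$$

**The quantum value.** Fix $|m|\le\sigma/2$ and put $\kappa_m=\sqrt{1-m^2/\sigma^2}$. The entry of $J_x/\sigma$ between $n$ and $n+1$ is $\frac12\sqrt{1-(n+1/2)^2/\sigma^2}$. Extend this matrix by zero to $s+\mathbb Z$. Its entries next to the diagonal then differ from $\kappa_m/2$ by $O((1+|n-m|)/\sigma)$.

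Under the matrix with constant entries $\kappa_m/2$, the state $|m\rangle$ evolves in time $u$ to a state with probabilities $\mathcal J_l(\kappa_mu)^2$ at $m+l$. Here $\mathcal J_l$ is the Bessel function, and the second moment of $l$ is at most $u^2$. By Duhamel's formula, the two evolutions differ in norm by $O((1+u)^2/\sigma)$.

Take $u=\sigma\theta$, and put $\Lambda(t)=2\sin(t/2)$. Neumann's addition formula $\sum_l\mathcal J_l(u)^2e^{ilt}=\mathcal J_0(\Lambda(t)u)$ gives, for the singlet,

$$\mathbb E\big[e^{it(\alpha-\beta)}\mid\alpha=m\big]=\mathcal J_0\big(\kappa_m\Lambda(t)|\mathbf x-\mathbf y|\big)+O(T^2/\sigma).\tag{11}$$

**A Bell expression.** Fix nonzero smooth functions $\chi,\psi$ with values in $[0,1]$, supported in $(1,2)$ and $(-\frac12,\frac12)$ respectively. Define

$$\mathcal B=\psi(\alpha/\sigma)\int\chi(t)\,\mathcal J_0\big(\kappa_\alpha\Lambda(t)|\mathbf x-\mathbf y|\big)\,e^{it(\alpha-\beta)}\,dt .$$

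The large-argument asymptotics of $\mathcal J_0$ give

$$\iint\mathcal J_0(u|\mathbf x-\mathbf y|)^2\,d\mathbf x\,d\mathbf y\ge cT^3\qquad\text{for }\tfrac12\le u\le2.$$

By (10), (11) and $\sigma\ge k/4$, the protocol satisfies $|\iint\mathbb E\,\mathcal B|\ge cT^3-CT^6/k$.

Group the outcomes into bins of $\lceil C_1T\rceil$ consecutive values. Replace $\kappa_\alpha$ by one of its values $\kappa$ on the bin of $\alpha$. Set the expression to zero unless the bins of $\alpha$ and $\beta$ are equal or adjacent. Call the result $\mathcal B'$. These changes alter the integrated expectation by $O(T^6/k)$. For small $c_3$ we obtain

$$\Big|\iint\mathbb E\,\mathcal B'\,d\mathbf x\,d\mathbf y\Big|\ge cT^3.\tag{12}$$

**The classical bound.** Write $\mathcal J_0$ as an average over unit vectors $e\in\mathbb R^2$. For equal or adjacent bins this gives

$$\mathcal B'=\psi(\alpha/\sigma)\int_\Sigma e^{i\xi\cdot((\kappa\mathbf x,\alpha)-(\kappa\mathbf y,\beta))}\,d\mu(\xi),\qquad\Sigma=\{(\Lambda(t)e,t):1\le t\le2\},$$

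where $\mu$ has a smooth density supported away from the boundary. Since $\Lambda$ is positive and $\Lambda''<0$, the surface $\Sigma$ has strictly positive second fundamental form. Stationary phase gives

$$|\mathcal B'|\le C/|\mathbf x-\mathbf y|.\tag{13}$$

Let $f$ be any measurable function from $[0,T]^2$ into one bin. The image of Lebesgue measure under $\mathbf x\mapsto(\kappa\mathbf x,f(\mathbf x))$ lies in a ball of radius $CT$. It gives mass at most $C\rho^2$ to every ball of radius $\rho$. By duality, the restriction theorem yields

$$\Big\|\int h(\mathbf x)\,e^{i\xi\cdot(\kappa\mathbf x,f(\mathbf x))}\,d\mathbf x\Big\|_{L^2(\mu)}\le C_\epsilon T^{1/3+\epsilon}\|h\|_2.\tag{14}$$

Fix all the randomness of the protocol. The inputs producing a given transcript form a rectangle $A\times B$, on which $\alpha$ depends only on $\mathbf x$ and $\beta$ only on $\mathbf y$. Split $A$ and $B$ according to the bins of the outputs. Applying (14) to both parties, and then the Cauchy–Schwarz inequality over equal or adjacent bins, gives

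$$\Big|\iint_{A\times B}\mathcal B'\Big|\le C_\epsilon T^{2/3+2\epsilon}\sqrt{|A||B|}.$$

There are fewer than $2^{N+1}$ transcripts of length at most $N$, and their rectangles are disjoint. Together they contribute at most $C_\epsilon2^{N/2}T^{8/3+2\epsilon}$ to (12).

If the worst-case length is $N$, it follows that $2^N\ge c_\epsilon T^{2/3-4\epsilon}$. Since $T=c_3k^{1/3}$ and $2/9>1/5$, this gives $N\ge\frac15\log_2k-C$.

Suppose instead that the expected length is at most $\bar N$ for every input. Transcripts longer than $N$ have probability at most $\bar N/N$, so by (13) they contribute at most $CT^3\bar N/N$. Take $N=\frac12\log_2T$ and $\epsilon=1/100$. The short transcripts then contribute $o(T^3)$, and (12) forces $\bar N\ge c\log_2T$. This proves part 2. ∎

## 6. Conclusion

The worst-case cost of simulating the spin-$s$ singlet to order $k$ is $\Theta(\log k)$ for $2\le k\le4s$, with constants independent of $s$. For the quantities reproduced in [10], one bit is enough. For any fixed number of further moments, the cost stays bounded as the spin grows. A lower bound of order $\log(2s+1)$, of the kind conjectured in [10], holds precisely when $k$ grows at least as a power of $s$. This range includes the complete distribution.

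The constant in the upper bound is large, and we have not tried to reduce it. The leading coefficient of $\log_2k$ remains undetermined, as does the exact cost at $k=4$.
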